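\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Mallows permutations and Betti numbers of Schubert varieties]
{Constrained Mallows permutations,\\ and Schubert varieties\\ whose Betti numbers are not log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every large $n$, the variety of complete flags in $\mathbb C^n$ contains a Schubert variety whose Betti numbers fail to be log-concave, by a factor exponential in $n$. Thus Brenti's log-concavity conjecture is false even for lower Bruhat intervals. The proof studies Mallows permutations with parameter $\ee^{\beta/n}$ conditioned to lie below a given permutation, through an explicit large deviation functional. We also show that Betti numbers of Schubert varieties can have arbitrarily many peaks in full Kac--Moody flag varieties, and we disprove the unimodality conjecture of Burrull, Gui and Hu for affine Grassmannians.
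\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
{\em Betti numbers of Schubert varieties.}
Let $W$ be a Coxeter group, with length function $\ell$ and Bruhat order $\le$. For $w\in W$, set
\[ b_k(w):=\#\{x\le w:\ \ell(x)=k\},\qquad 0\le k\le \ell(w). \]
These positive integers are the rank sizes of the \emph{lower interval} $[e,w]$. When $W$ is crystallographic, $b_k(w)$ is the $2k$-th Betti number of the Schubert variety $X_w$ in the corresponding full flag variety. Recall that a positive sequence is \emph{unimodal} if it weakly increases and then weakly decreases, and \emph{log-concave} if $b_k^2\ge b_{k-1}b_{k+1}$ for all $k$. The second property implies the first.

If $X_w$ is smooth, its Betti numbers are unimodal by the hard Lefschetz theorem. For arbitrary $X_w$, Bj\"orner and Ekedahl \cite{BE} proved that $b_i(w)\le b_j(w)$ whenever $i<j\le \ell(w)-i$, so that the first half of the sequence increases. The shape of the second half has remained an open problem; see \cite[Section 1.1]{BGH}. Brenti \cite[Conjecture 2.11]{Brenti} conjectured that the rank sizes of Bruhat intervals in Weyl groups are log-concave, which for lower intervals is a statement on the Betti numbers of $X_w$. In \emph{partial} flag varieties unimodality can fail: Stanton \cite{Stanton} found a Schubert variety in a Grassmannian with consecutive Betti numbers $31,30,31$. To our knowledge, no Schubert variety in a full flag variety was known to violate unimodality, nor, in finite type, log-concavity. For spherical Schubert varieties in affine Grassmannians, Burrull, Gui and Hu \cite{BGH} proved an asymptotic form of log-concavity and conjectured exact unimodality.
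\bigskip

{\em Constrained Mallows permutations, and large deviations.}
In the symmetric group $\Sym_n$, the length is the number $\inv(x)$ of inversions, and the Mallows measure gives $x$ a probability proportional to $q^{\inv(x)}$. Hence $(b_k(w)q^k)_k$ is, up to normalization, the law of the number of inversions of a Mallows permutation conditioned to lie below $w$. If $(b_k(w))$ is log-concave, this law is unimodal for every $q>0$.

Without conditioning, the regime $q=\ee^{\beta/n}$ was solved by Starr \cite{Starr}, and Starr and Walters \cite{SW} proved that its variational problem has a unique solution. Gorin and Kenyon \cite{GK} studied the variational problem for Mallows permutations whose diagram is confined to a region. Our starting point is the work of Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida \cite{BDFKM} on Mallows permutations avoiding a pattern of length~$3$. They choose a parametrization adapted to the constraint, in which the large deviation rate at speed $n$ is explicit; for the pattern $321$, it is read off the horizontal and vertical projections of the diagram. The tilted model then becomes an optimization problem. In their setting the number of inversions is linear in the parameters, so that this problem is strictly convex.
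\bigskip

{\em Our contributions.}
We apply the scheme of \cite{BDFKM} to the constraint $x\le w$. The number of inversions is now quadratic in the parameters. We show that convexity can be lost, and that a suitable choice of $w$ makes this loss visible in the Betti numbers. We then give two shorter constructions in infinite Coxeter groups, where unimodality itself fails.

\subsection{First main result: failure of log-concavity for complete flags}

\begin{thm}\label{thm:A}
There exist $\beta,c_0>0$ with the following property. For every sufficiently large $n$, there are $w_n\in\Sym_n$ and integers $0\le k_n^-<k_n<k_n^+\le\ell(w_n)$ such that, with $q=\ee^{\beta/n}$,
\[
 b_{k_n}(w_n)\,q^{k_n}\ \le\ \ee^{-c_0n}\,\min\Big(b_{k_n^-}(w_n)\,q^{k_n^-},\ b_{k_n^+}(w_n)\,q^{k_n^+}\Big).
\]
In particular, the Betti numbers of $X_{w_n}$ are not log-concave.
\end{thm}

Since $\Sym_n$ is a standard parabolic subgroup of the Weyl groups of types $B_n$, $C_n$ and $D_n$, the conclusion holds in every classical type. Because the defect is exponential, log-concavity fails even at the large deviation scale.

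The proof goes as follows. We cut the diagram of a permutation along a grid and record the number of points in each cell. This table has an explicit free energy $\Lambda$. On a long diagonal strip, we exhibit a critical point of $\Lambda$ which is not a local maximum. A continuation argument then gives such a critical point with an additional property: it becomes a local maximum once the number of inversions is fixed. Finally we place $w_n$ slightly above this critical point. The condition $x\le w_n$ then excludes all distant competitors having the same number of inversions, and the local picture becomes a global one.

The continuation step is a version of the turning point method, which detects negative specific heat in self-gravitating systems \cite{LW,Katz}.

\begin{rem}
We use Sard's theorem, and obtain no explicit bound on $n$. The method also needs $\beta\neq0$, since the free energy is concave at $\beta=0$. It does not decide whether lower intervals of $\Sym_n$ are always unimodal, and this question remains open.
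\end{rem}

\subsection{Second main result: many peaks in full Kac--Moody flag varieties}
A Coxeter group is \emph{right-angled} if any two generators either commute or have a product of infinite order. Such groups are crystallographic, so the next theorem is again about Betti numbers of Schubert varieties in full flag varieties.

\begin{thm}\label{thm:RA}
For all $m\ge2$ and $C>0$, there are a right-angled Coxeter group of finite rank, an element $w$, and indices $i_1<j_1<i_2<\dots<j_{m-1}<i_m$ such that $b_{i_s}(w)>C\,b_{j_t}(w)$ for all $s$ and $t$.
\end{thm}

Here several phases coexist under the uniform measure. We encode a soft version of the independent sets of a graph in a lower interval. We then use a sparse substitute for the graph joins by which Alavi, Malde, Schwenk and Erd\H os \cite{AMSE} obtained non-unimodal independence polynomials.

\subsection{Third main result: a counterexample in the affine Grassmannian}
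For a dominant element $\lambda$ of a coroot lattice, let $b_k^\lambda$ be the $2k$-th Betti number of the spherical Schubert variety $\overline{\mathrm{Gr}_\lambda}$. According to \cite[Conjecture 1.8]{BGH}, the sequence $(b^\lambda_k)_k$ should always be unimodal.

\begin{thm}\label{thm:Gr}
In type $A_4$, let $\lambda=(33,-8,-8,-8,-9)$. Then
\[ b^\lambda_{88}=b^\lambda_{89}+4\qquad\text{and}\qquad b^\lambda_{90}=b^\lambda_{89}+2. \]
\end{thm}

This example does not come from large deviations. Like Stanton's, it exploits a parity effect in partitions with at most four parts.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} introduces tables and boards. Part~1 proves Theorem~\ref{thm:A}: Section~\ref{sec:param} gives the parametrization, Section~\ref{sec:LD} the large deviation estimates, Section~\ref{sec:opt} the analysis of critical points, and Section~\ref{sec:proofA} the construction of $w_n$. Part~2 is independent of Part~1 and proves Theorems~\ref{thm:RA} and~\ref{thm:Gr}.

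\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Bruhat order}
For $x\in\Sym_n$ and $0\le a,b\le n$, let $r_x(a,b):=\#\{s\le a: x(s)>b\}$. Then $x\le w$ if and only if $r_x\le r_w$ everywhere \cite[Theorem 2.1.5]{BB}. We write $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1][2]\cdots[k]$.

\subsection{Tables}
A \emph{table} is a finitely supported real array $M=(M_{ij})$ indexed by the \emph{cells} $(i,j)\in\mathbb Z^2$. Coordinates are Cartesian: $i$ is the column and $j$ the row. The \emph{margins} of $M$ are its column sums $c_i(M)$ and its row sums $d_j(M)$, and its \emph{mass} is the sum of its entries. We set
\[ r_M(i,j):=\sum_{i'\le i,\ j'>j}M_{i'j'},\qquad
\inv(M):=\sum_{i<i',\ j>j'}M_{ij}M_{i'j'}=\sum_{i,j}M_{ij}\,r_M(i-1,j). \]
The function $r_M$ determines $M$, through
\begin{equation}\label{eq:diff}
M_{ij}=r_M(i,j-1)+r_M(i-1,j)-r_M(i,j)-r_M(i-1,j-1).
\end{equation}
If $Z$ has zero margins, its sum over the south-east quadrant $\{i'>i,\ j'\le j\}$ is also equal to $r_Z(i,j)$. Consequently, if $M$ and $M'$ have the same margins and $\Delta=r_M-r_{M'}$, then
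\begin{equation}\label{eq:invdiff}
\inv(M)-\inv(M')=\sum_{i,j}M_{ij}\,\Delta(i-1,j)+\sum_{i,j}M'_{ij}\,\Delta(i,j-1).
\end{equation}

\subsection{Boards}
A \emph{board} is a set $B=\{(i,j): i\in I,\ l_i\le j\le u_i\}$, where $I$ is a finite interval of integers and $(l_i)$, $(u_i)$ are nondecreasing integer sequences with $l_i\le u_i$. A table \emph{on} $B$ vanishes outside $B$. It is \emph{positive} if all its entries in $B$ are positive.

We call $v=(i,j)$ a \emph{vertex} of $B$ if the four cells $(i,j)$, $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$ lie in $B$, and we write $S(B)$ for the set of vertices. Let $E_v$ be the table with entry $1$ at $(i,j+1)$ and $(i+1,j)$, entry $-1$ at $(i,j)$ and $(i+1,j+1)$, and $0$ elsewhere. For $\delta\in\R^{S(B)}$, put
\[ Z(\delta):=\sum_{v\in S(B)}\delta(v)E_v. \]
This is a table on $B$ with zero margins, and $r_{Z(\delta)}$ is the function $\delta$, extended by zero.

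\begin{lem}\label{lem:board}
Let $B$ be a board.
\begin{enumerate}
\item[(i)] Every table on $B$ with zero margins is equal to $Z(\delta)$ for a unique $\delta\in\R^{S(B)}$.
\item[(ii)] If $M$ is a table on $B$, and $M'$ is a nonnegative table with the same margins such that $r_{M'}\le r_M$, then $M'$ is a table on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Z$ be such a table, and suppose $r_Z(i,j)\ne0$. Then both quadrants $\{i'\le i,\ j'>j\}$ and $\{i'>i,\ j'\le j\}$ meet $B$. This gives $u_{i+1}\ge u_i\ge j+1$ and $l_i\le l_{i+1}\le j$, so $(i,j)\in S(B)$. Hence $Z=Z(r_Z)$ by \eqref{eq:diff}.

(ii) The columns of $M'$ outside $I$ vanish. Let $i\in I$. If $j>u_i$, then $M'_{ij}\le r_{M'}(i,j-1)\le r_M(i,j-1)=0$. If $j<l_i$, the quadrant $\{i'\ge i,\ j'\le j\}$ misses $B$, so the sum of $M'$ over it is $r_{M'-M}(i-1,j)\le0$.
\end{proof}

\part{The symmetric group}

\section{Parametrization of lower intervals by tables}\label{sec:param}

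Let $T$ be a nonnegative integer table of mass $n$. Cut the positions $1,\dots,n$ into consecutive blocks of sizes $c_i(T)$, and the values into consecutive blocks of sizes $d_j(T)$. Let $\Sym(T)$ be the set of permutations that send exactly $T_{ij}$ positions of block $i$ to values of block $j$, for all $i,j$. The sets $\Sym(T')$, where $T'$ has the same margins as $T$, partition $\Sym_n$. They are parabolic double cosets, and the two lemmas of this section are standard.

An element of $\Sym(T)$ is specified by three independent pieces of data:
\begin{itemize}
\item its horizontal projection: for each block of positions, the word listing the value blocks of its points, from left to right;
\item its vertical projection: for each block of values, the word listing the position blocks of its points, from bottom to top;
\item for each cell, the pattern formed by the $T_{ij}$ points in it.
\end{itemize}

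\begin{lem}\label{lem:gf}
We have
\[ P_T(q):=\sum_{x\in\Sym(T)}q^{\inv(x)}=q^{\inv(T)}\,\frac{\prod_i[c_i(T)]!\ \prod_j[d_j(T)]!}{\prod_{i,j}[T_{ij}]!}. \]
Moreover, every $x\in\Sym(T)$ satisfies
\begin{equation}\label{eq:invbounds}
\inv(T)\le\inv(x)\le\inv(T)+\tfrac12\sum_ic_i(T)^2+\tfrac12\sum_jd_j(T)^2.
\end{equation}
\end{lem}

\begin{proof}
The pairs of points sharing neither a position block nor a value block account for exactly $\inv(T)$ inversions, which gives \eqref{eq:invbounds}. The other inversions are those of the words and patterns listed above. Their generating polynomials are respectively $[c_i]!/\prod_j[T_{ij}]!$, $[d_j]!/\prod_i[T_{ij}]!$ and $[T_{ij}]!$.
\end{proof}

Let $w(T)$ be the element of $\Sym(T)$ whose words are all weakly decreasing and whose patterns are all decreasing. It is decreasing on each block of positions, and its inverse is decreasing on each block of values.

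\begin{lem}\label{lem:interval}
The interval $[e,w(T)]$ is the disjoint union of the sets $\Sym(T')$, over the nonnegative integer tables $T'$ that have the same margins as $T$ and satisfy $r_{T'}\le r_T$.
\end{lem}

\begin{proof}
Write $w=w(T)$ and let $x\in\Sym(T')$. The condition $r_{T'}\le r_T$ says that $r_x(a,b)\le r_w(a,b)$ when $a$ and $b$ are both cut points, so it is necessary for $x\le w$. Conversely, assume that it holds. If $a$ lies between consecutive cut points $a_0\le a_1$, then, since $w$ decreases on this block,
\[ r_w(a,b)=\min\big(r_w(a_0,b)+a-a_0,\ r_w(a_1,b)\big). \]
For $x$ in place of $w$, the left-hand side is at most the right-hand side. Hence $r_x(a,b)\le r_w(a,b)$ for all $a$ and all cut points $b$. The same argument in the second variable, based on $r_w(a,b)=\min(r_w(a,b_0),\,r_w(a,b_1)+b_1-b)$, extends the inequality to all $b$.
\end{proof}

\section{Large deviation estimates for tables}\label{sec:LD}

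\subsection{The free energy}
For $\beta>0$ and a nonnegative table $M$, define
\[ \Lambda(M,\beta):=\beta\inv(M)+\sum_i\phi_\beta(c_i(M))+\sum_j\phi_\beta(d_j(M))-\sum_{i,j}\phi_\beta(M_{ij}), \]
where
\[ \phi_\beta(m):=\int_0^m\log\frac{\ee^{\beta t}-1}{\beta}\dd t. \]
On tables supported in a fixed finite set, $\Lambda$ is continuous, and differentiable in $\beta$. It is smooth on positive tables on a board. For $2\times2$ tables, a formula of this kind is used in \cite{SW}.

\begin{prop}\label{prop:LD}
Let $\beta>0$. For $n$ in an infinite set of integers, let $T_n$ be a nonnegative integer table of mass $n$, supported in a fixed finite set, and assume that $T_n/n\to M$. Then
\begin{equation}\label{eq:LD}
\log P_{T_n}(\ee^{\beta/n})=n\log n+n\Lambda(M,\beta)+o(n).
\end{equation}
If $x_n$ is a Mallows permutation with parameter $\ee^{\beta/n}$ conditioned to lie in $\Sym(T_n)$, then $\inv(x_n)/n^2$ converges in probability to $\partial_\beta\Lambda(M,\beta)$. In particular $\partial_\beta\Lambda(M,\beta)\ge\inv(M)$.
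\end{prop}

\begin{proof}
For $q=\ee^{\beta/n}$ we have $[k]=n\,\frac{\ee^{\beta k/n}-1}{\beta}\,(1+O(1/n))$. Comparing a monotone sum with an integral gives
\[ \log[k]!=k\log n+n\phi_\beta(k/n)+O(\log n), \]
uniformly in $0\le k\le n$. Thus \eqref{eq:LD} follows from Lemma~\ref{lem:gf}. For $|s|<\beta$, it implies
\[ \tfrac1n\log\mathbb E\big[\ee^{s\inv(x_n)/n}\big]\longrightarrow\Lambda(M,\beta+s)-\Lambda(M,\beta). \]
The limit is differentiable at $s=0$, so Chernoff's bound gives the convergence in probability. The last assertion follows from \eqref{eq:invbounds}.
\end{proof}

We record a first-order estimate. Let $M$ be a positive table of mass $1$ on a board, and let $Z$ be a table on the same board with zero margins. The derivative of $\Lambda(\cdot,\beta)$ at $M$ in the direction $Z$ has the form
\begin{equation}\label{eq:g}
\sum_{i,j} g_{ij}Z_{ij},\qquad\text{where}\quad |g_{ij}+\log M_{ij}|\le\beta.
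\end{equation}
Indeed, one can take $g_{ij}=\beta\,\partial\inv(M)/\partial M_{ij}-\phi'_\beta(M_{ij})$. The partial derivative lies in $[0,1]$, and $\phi_\beta'(m)-\log m$ lies in $[0,\beta m]$.

\subsection{Refining the grid}
Given a board $B$ and an integer $K\ge1$, let $B^K$ be the board formed by the cells $(a,b)$ such that $(\lceil a/K\rceil,\lceil b/K\rceil)\in B$. Summing a table $N$ on $B^K$ over these $K\times K$ squares gives a table $\overline N$ on $B$, with $r_{\overline N}(i,j)=r_N(Ki,Kj)$. A \emph{$K$-refinement} of $M$ is a nonnegative table $N$ on $B^K$ such that
\[ \overline N=M,\qquad c_a(N)=\tfrac1K\,c_{\lceil a/K\rceil}(M),\qquad d_b(N)=\tfrac1K\,d_{\lceil b/K\rceil}(M). \]

\begin{lem}\label{lem:refine}
Let $M$ be a positive table of mass $1$ on $B$, and let $\beta>0$. Every $K$-refinement $N$ of $M$ satisfies $\Lambda(N,\beta)\le\Lambda(M,\beta)$, and equality holds for exactly one of them. This \emph{optimal refinement} $N$ depends continuously on $M$, and satisfies
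\[ \partial_\beta\Lambda(N,\beta)=\partial_\beta\Lambda(M,\beta),\qquad \min_{B^K}N\ge\frac{\ee^{-8\beta}}{K^2}\,\min_BM. \]
\end{lem}

\begin{proof}
We first consider a single step. Take any nonnegative table $M'$ of mass $1$, and split one of its columns into two adjacent nonnegative columns with prescribed sums. The possible results form a compact convex set. We claim that the maximum of $\Lambda(\cdot,\beta)$ on this set is $\Lambda(M',\beta)$, and that it is attained only once.

For an integer table $T$ and prescribed integer sums, $\Sym(T)$ is the disjoint union of the sets $\Sym(T')$ over the integer splittings $T'$, and there are polynomially many of these. Approximating a given real splitting by integer tables and using \eqref{eq:LD} shows that the maximum is at most $\Lambda(M',\beta)$. Choosing the splitting with the largest $P_{T'}(\ee^{\beta/n})$ and passing to a convergent subsequence gives the reverse inequality.

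For uniqueness, note that the difference $Z$ of two splittings has entries $z_j$ and $-z_j$ in the two new columns, with $\sum z_j=0$. Therefore
\[ \inv(Z)-\tfrac12\sum Z_{ij}^2=\tfrac12\sum z_j^2-\sum z_j^2<0\qquad\text{if }Z\neq0. \]
Since $m\mapsto\phi_\beta(m)-\beta m^2/2$ is convex, $\Lambda(\cdot,\beta)$ is strictly concave on the set of splittings. This proves the claim. By symmetry, it also holds for rows.

A $K$-refinement is reached by a fixed sequence of such steps, and it determines all the intermediate tables. The first assertion follows. Continuity follows from uniqueness, compactness and the continuity of $\Lambda$. The function $\beta'\mapsto\Lambda(M,\beta')-\Lambda(N,\beta')$ is nonnegative and vanishes at $\beta$, so its derivative vanishes there.

It remains to bound the entries of $N$. They are positive: otherwise, moving by a small amount $t$ towards the refinement which is constant on each square would increase $\Lambda$ by an amount of order $t\log(1/t)$. Let $a,a'$ be two columns of $B^K$ coming from the same column of $B$, and let $b,b'$ be two rows that meet them in $B^K$. Adding $t$ to $N_{ab}$ and $N_{a'b'}$, and subtracting $t$ from $N_{ab'}$ and $N_{a'b}$, gives another refinement when $|t|$ is small. By optimality and \eqref{eq:g},
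\[ N_{a'b}N_{ab'}\le\ee^{4\beta}N_{ab}N_{a'b'}. \]
Summing over $b'$ and using $c_a(N)=c_{a'}(N)$, we get $N_{a'b}\le\ee^{4\beta}N_{ab}$. The same argument applies to rows. Hence any two entries of one $K\times K$ square are within a factor $\ee^{8\beta}$ of each other.
\end{proof}

\section{An optimization problem for tables}\label{sec:opt}

\subsection{Critical pairs}
Let $M$ be a positive table on a board $B$, let $\beta>0$, and write $S=S(B)$. We consider the following derivatives of $\Lambda(M+Z(\delta),\beta)$, taken at $\delta=0$:
\[ G:=\nabla_\delta\Lambda\in\R^S,\qquad Q:=-\nabla^2_\delta\Lambda,\qquad L:=\partial_\beta\nabla_\delta\Lambda\in\R^S,\qquad \kappa:=\partial_\beta^2\Lambda. \]
We view $Q$ both as a symmetric matrix and as a quadratic form. Put $y_{ij}:=1/(\ee^{\beta M_{ij}}-1)$. By \eqref{eq:invdiff}, the derivative of $\inv$ in the direction $E_{(i,j)}$ is $M_{i+1,j}+M_{i,j+1}$. Also $\phi_\beta''(M_{ij})=\beta(1+y_{ij})$. Therefore
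\begin{align}
G(i,j)&=\log\frac{(1+y_{i,j+1})(1+y_{i+1,j})}{y_{ij}\,y_{i+1,j+1}},\label{eq:G}\\
Q(\delta)&=\beta\sum_{(i,j)\in B}\Big((1+y_{ij})Z_{ij}^2-2Z_{ij}\,\delta(i-1,j)\Big),\qquad Z=Z(\delta).\label{eq:Q}
\end{align}

We call the pair $(M,\beta)$ \emph{critical} if $G=0$. A critical pair is \emph{unstable} if $Q$ has a negative eigenvalue. An unstable pair is \emph{anomalous} if there exists $\tau>0$ such that
\begin{equation}\label{eq:anom}
\tau\kappa<1\qquad\text{and}\qquad Q+\tau LL^{\mathsf T}\ \text{ is positive definite}.
\end{equation}
Condition \eqref{eq:anom} expresses stability at a fixed number of inversions. The goal of this section is the following statement.

\begin{prop}\label{prop:anom}
Some board carries an anomalous pair $(M,\beta)$ with $M$ of mass $1$.
\end{prop}

\begin{rem}
The equations $G=0$ form Zamolodchikov's $Y$-system of type $A$ \cite{Zam}, and we use its well-known stationary solution below. They are a discrete counterpart of the Liouville equation found in \cite{Starr,GK}.
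\end{rem}

\subsection{An unstable pair on a long strip}
For a function $f(z,t)$, write $Df=\partial_z^2f-\partial_t^2f$.

\begin{lem}\label{lem:test}
There is a smooth function $f$ with compact support in $(0,\pi)\times(2\pi,\infty)$ such that
\[ \mathcal E(f):=\iint\big(\sin^2(z)\,(Df)^2-2f\,Df\big)\dd z\dd t<0. \]
\end{lem}

\begin{proof}
For a function $g$ on $(0,\pi)$, set
\[ Ag=g''+\tfrac94g,\qquad \mathcal E_0(g)=\int_0^\pi\big(\sin^2(z)\,(Ag)^2-2g\,Ag\big)\dd z. \]
For $g_0=\sin^{3/2}$ we have $Ag_0=\frac34\sin^{-1/2}$. The integrand is then $-\frac{15}{16}\sin z$, so $\mathcal E_0(g_0)=-\frac{15}8$.

Multiply $g_0$ by a smooth cutoff which vanishes within distance $\eps$ of $\{0,\pi\}$, equals $1$ at distance at least $2\eps$, and has $k$-th derivative $O(\eps^{-k})$ for $k\le2$. Within distance $2\eps$ of the endpoints, the resulting function $g$ satisfies $g=O(\eps^{3/2})$ and $Ag=O(\eps^{-1/2})$. Hence $\mathcal E_0(g)=\mathcal E_0(g_0)+O(\eps^2)$. We fix $\eps$ so that $\mathcal E_0(g)<0$.

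Now let $\chi\ne0$ be smooth with compact support in $(1,2)$, and set $f(z,t)=g(z)\chi(t/R)\cos(3t/2)$. On the support of $f$, which has area $O(R)$, we have $Df=(Ag)(z)\,\chi(t/R)\cos(3t/2)+O(1/R)$. Thus
\[ \mathcal E(f)=\mathcal E_0(g)\int\chi(t/R)^2\cos^2(3t/2)\dd t+O(1), \]
which tends to $-\infty$ as $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:unstable}
Some board carries an unstable pair.
\end{lem}

\begin{proof}
Let $h$ and $p$ be large integers, let $\theta=\pi/h$, and consider the board
\[ B=\{(i,j):\ 1\le i\le p,\ \ 2\le j-i\le h-2\}. \]
Take $\beta=1$, and define $M$ by $y_{ij}=Y_{j-i}$, where
\[ Y_k:=\frac{\sin^2(k\theta)}{\sin^2\theta}-1=\frac{\sin((k-1)\theta)\,\sin((k+1)\theta)}{\sin^2\theta}. \]
We have $Y_k>0$ for $2\le k\le h-2$, and $Y_k^2=(1+Y_{k-1})(1+Y_{k+1})$. By \eqref{eq:G}, the pair $(M,1)$ is critical.

With $f$ as in Lemma~\ref{lem:test}, let $\delta(i,j)=f(\theta(j-i),\theta(i+j))$. This function is supported in $S(B)$ if $h$ is large and $p$ is large in terms of $h$. By \eqref{eq:diff} and Taylor's formula, at the point $(z,t)=(\theta(j-i),\theta(i+j-1))$ we have
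\[ Z(\delta)_{ij}=\theta^2Df+O(\theta^4),\qquad \delta(i-1,j)=f+O(\theta),\qquad 1+y_{ij}=\theta^{-2}\sin^2z+O(1). \]
So each of the $O(\theta^{-2})$ nonzero terms in \eqref{eq:Q} equals $\theta^2\big(\sin^2(z)(Df)^2-2fDf\big)+O(\theta^3)$. The points $(z,t)$ lie on a translate of a lattice of covolume $2\theta^2$. Hence $Q(\delta)\to\frac12\mathcal E(f)<0$ as $h\to\infty$.
\end{proof}

\subsection{From unstable pairs to anomalous pairs}

\begin{proof}[Proof of Proposition~\ref{prop:anom}]
By Lemma~\ref{lem:unstable}, we may choose a board $B$ with as few cells as possible among those carrying an unstable pair. Write $S=S(B)$ and $\mathcal Z=\{Z(\delta):\delta\in\R^S\}$.
\medskip

\emph{Step 1: every unstable pair on $B$ has $\det Q\le0$.}
Removing the top cell of the first column of $B$ leaves a board $B'$, and destroys at most one vertex. By \eqref{eq:G} and \eqref{eq:Q}, a critical pair on $B$ restricts to a critical pair on $B'$, whose quadratic form is the restriction of $Q$ to $\R^{S(B')}$. By minimality, this restriction is positive semidefinite. So $Q$ has at most one negative eigenvalue, counted with multiplicity.
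\medskip

\emph{Step 2: some unstable pair on $B$ has $\det Q<0$.}
Call a cell \emph{bound} if it is $(i+1,j+1)$ for some $(i,j)\in S$, and \emph{free} otherwise. The equation $G(i,j)=0$ reads
\[ y_{i+1,j+1}=\frac{(1+y_{i,j+1})(1+y_{i+1,j})}{y_{ij}}. \]
By induction on $i+j$, the positive solutions are parametrized by arbitrary positive values of $y$ on the free cells, and $\det(Q/\beta)$ is a rational function of these values. If they all equal $R$ and $R\to\infty$, then $y_{ij}/R\to1$ for every cell, so $Q(\delta)/(\beta R)$ tends to the positive definite form $\sum Z(\delta)_{ij}^2$. The rational function is therefore nonzero, and it cannot vanish identically on the nonempty open set of parameters giving unstable pairs.
\medskip

\emph{Step 3: a curve of critical pairs.}
When cells are ordered by $i+j$, the Jacobian matrix of $G$ with respect to the bound entries of $M$ is triangular with nonzero diagonal. So $G$ is a submersion, and the critical pairs form a smooth manifold $\mathcal C$ of dimension $|B|-|S|+1$. Consider the map
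\[ \Pi:\mathcal C\to\R^B/\mathcal Z,\qquad (M,\beta)\mapsto M+\mathcal Z. \]
A point of $\mathcal C$ is regular for $\Pi$ exactly when the differential of $G$ is surjective on $\mathcal Z\times\R$, that is, when
\begin{equation}\label{eq:regular}
(\delta,s)\mapsto-Q\delta+sL\quad\text{maps $\R^S\times\R$ onto $\R^S$}.
\end{equation}
This holds on the open set $\{\det Q<0\}$, which is nonempty by Step 2. The image of this set under $\Pi$ is thus open, and by Sard's theorem it contains a regular value. We obtain a critical pair $(M^1,\beta_1)$ with $\det Q<0$ such that
\[ \Gamma:=\{(M,\beta)\in\mathcal C:\ M-M^1\in\mathcal Z\} \]
is a one-dimensional manifold without boundary, at every point of which \eqref{eq:regular} holds.

Since $G$ depends only on $\beta M$, the rescaling $(M,\beta)\mapsto(aM,\beta/a)$ preserves criticality, and it multiplies $Q$ by $1/a$ and $L$ by $a$. We may therefore assume that all tables occurring in $\Gamma$ have mass~$1$.
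\medskip

\emph{Step 4: compactness.}
Suppose, for a contradiction, that no point of $\Gamma$ is anomalous. The set $U\subset\Gamma$ of unstable points is open. We show that it is also closed. At a point of $\Gamma\setminus U$, the form $Q$ is positive semidefinite, and by \eqref{eq:regular} no nonzero vector of $\ker Q$ is orthogonal to $L$. Hence \eqref{eq:anom} holds there for some small $\tau>0$. It still holds at nearby points. These are not anomalous, so they are not unstable.

Next, the set $U_1:=U\cap\{\beta\le\beta_1\}$ is compact. To see this, it suffices to bound $\beta$ and the entries of $M$ away from $0$ on $U_1$. Since $\beta(1+y_{ij})\ge1/M_{ij}\ge1$, we have $Q(\delta)\ge\sum Z_{ij}^2-2\beta\inv(Z)$, which is positive definite for small $\beta$. This bounds $\beta$ from below. Applying criticality in the direction $M^1-M$ and using \eqref{eq:g}, we find
\[ \sum_BM^1_{ij}\log\frac1{M_{ij}}\ \le\ \sum_BM_{ij}\log\frac1{M_{ij}}+2\beta\ \le\ |B|+2\beta_1. \]
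All terms on the left are nonnegative, so this bounds each $M_{ij}$ from below.
\medskip

\emph{Step 5: following the curve.}
In the coordinates $(\delta,\beta)$, consider the vector field
\[ X=\big(\adj(Q)L,\ \det Q\big), \]
where $\adj$ denotes the adjugate matrix. It is tangent to $\Gamma$, because $-Q\adj(Q)L+(\det Q)L=0$. It does not vanish on $\Gamma$. Indeed, if $\det Q=0$, then \eqref{eq:regular} shows that $\ker Q$ is spanned by a single vector $\psi$ with $L\cdot\psi\ne0$, and $\adj(Q)$ is a nonzero multiple of $\psi\psi^{\mathsf T}$.

The forward orbit of $(M^1,\beta_1)$ under $X$ remains in $U$, since $U$ is open and closed. By Step 1, $\beta$ is nonincreasing along this orbit, which therefore stays in the compact set $U_1$. On a one-dimensional manifold, a forward orbit of a nonvanishing vector field that stays in a compact set is periodic. But $\beta$ decreases strictly at time $0$ and never increases, a contradiction.
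\end{proof}

\section{Construction of the Schubert varieties}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(M,\beta)$ be an anomalous pair of mass $1$ on a board $B$, let $\tau$ be as in \eqref{eq:anom}, and set $\rho:=\partial_\beta\Lambda(M,\beta)$. We take $q=\ee^{\beta/n}$ and $k_n=\lfloor\rho n^2\rfloor$.
\medskip

\emph{Choice of $w_n$.}
For $\delta\in\R^{S(B)}$ close to $0$, put $\beta_\delta:=\beta-\tau L\cdot\delta$ and
\[ H(\delta):=\Lambda(M+Z(\delta),\beta_\delta)+(\beta-\beta_\delta)\rho. \]
The gradient of $H$ at $0$ vanishes. Its Hessian there is $-(Q+\tau LL^{\mathsf T})-\tau(1-\tau\kappa)LL^{\mathsf T}$, which is negative definite. We can thus fix $\eta\in(0,1)$ such that, whenever $\|\delta\|_\infty\le\eta$, the table $M+Z(\delta)$ is positive, $\beta_\delta>0$, and
\begin{equation}\label{eq:H}
H(\delta)\le\Lambda(M,\beta).
\end{equation}
Let $\gamma=\ee^{-8\beta}\min_BM$, and choose $K$ so large that
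\begin{equation}\label{eq:K}
\Big\lfloor\frac{\eta K}8\Big\rfloor^2\cdot\frac{\gamma}{2K^2}\cdot\frac\eta4>\frac2K.
\end{equation}
Let $N$ be the optimal $K$-refinement of $M$ at $\beta$. By Lemma~\ref{lem:refine} and Proposition~\ref{prop:LD}, its entries in $B^K$ are at least $\gamma/K^2$, and $\inv(N)\le\rho$. Let $\mathbf 1$ be the constant function $1$ on $S(B^K)$. We fix $\eps\in(0,\eta)$ so small that $N^*:=N+Z(\eps\mathbf 1)$ satisfies
\begin{equation}\label{eq:Nstar}
\min_{B^K}N^*\ge\frac\gamma{2K^2},\qquad\inv(N^*)\le\rho+\frac1K.
\end{equation}
Finally, choose integer tables $T_n$ on $B^K$, of mass $n$, with $T_n/n\to N$. For large $n$, the table $T_n^*:=T_n+Z(\lfloor\eps n\rfloor\mathbf 1)$ is positive, and we define
\[ w_n:=w(T_n^*). \]

\emph{Lower bounds on both sides of $k_n$.}
Take $\psi\in\R^{S(B)}$ with $Q(\psi)<0$. By \eqref{eq:anom}, $L\cdot\psi\ne0$, and we may assume $L\cdot\psi>0$. Let $M^\pm=M\pm tZ(\psi)$ and $\rho^\pm=\partial_\beta\Lambda(M^\pm,\beta)$. For small $t>0$, Taylor's formula gives
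\begin{equation}\label{eq:pm}
\Lambda(M^\pm,\beta)>\Lambda(M,\beta)\qquad\text{and}\qquad\rho^-<\rho<\rho^+.
\end{equation}
The optimal $K$-refinements $N^\pm$ of $M^\pm$ have the same margins as $N$, so $N^\pm=N+Z(\delta^\pm)$ by Lemma~\ref{lem:board}. By Lemma~\ref{lem:refine}, $\delta^\pm\to0$ as $t\to0$. We fix $t$ such that \eqref{eq:pm} holds and $\delta^\pm\le\eps\mathbf 1$.

Let $T_n^\pm=T_n+Z(\lfloor n\delta^\pm\rfloor)$. These tables are positive for large $n$, and Lemma~\ref{lem:interval} shows that $\Sym(T_n^\pm)\subset[e,w_n]$. By Proposition~\ref{prop:LD} and Lemma~\ref{lem:refine}, the sum of $q^{\inv(x)}$ over $\Sym(T_n^\pm)$ is $n^n\exp(n\Lambda(M^\pm,\beta)+o(n))$, and almost all of it comes from permutations with $(\rho^\pm+o(1))n^2$ inversions. There are at most $n^2$ possible lengths. So there are integers $k_n^\pm=(\rho^\pm+o(1))n^2$ with
\begin{equation}\label{eq:lower}
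b_{k_n^\pm}(w_n)\,q^{k_n^\pm}\ge n^n\exp\big(n\Lambda(M^\pm,\beta)-o(n)\big).
\end{equation}
In particular $k_n^-<k_n<k_n^+\le\ell(w_n)$ for large $n$.
\medskip

\emph{Upper bound at $k_n$.}
We now prove that
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log\frac{b_{k_n}(w_n)\,q^{k_n}}{n^n}\le\Lambda(M,\beta).
\end{equation}
By Lemmas~\ref{lem:interval} and~\ref{lem:board}, $[e,w_n]$ is a union of polynomially many sets $\Sym(T')$, where $T'$ is a table on $B^K$. Let $T'_n$ be one containing the most permutations of length $k_n$. Pass to a subsequence along which the upper limit in \eqref{eq:upper} is a limit and $T'_n/n$ converges to a table $N'$. Then $N'$ is nonnegative, it has the same margins as $N^*$, and $\Delta:=r_{N^*}-r_{N'}\ge0$.

All these margins are at most $1/K$, so \eqref{eq:invbounds} gives $\inv(N')\ge\rho-1/K$. By \eqref{eq:invdiff} and \eqref{eq:Nstar},
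\begin{equation}\label{eq:small}
\sum_{a,b}N^*_{ab}\,\Delta(a-1,b)\le\inv(N^*)-\inv(N')\le\frac2K.
\end{equation}
The bound on the margins also shows that $\Delta$ changes by at most $1/K$ when one of its arguments changes by $1$. Suppose that $\Delta(Ki,Kj)>\eta/2$ for some $(i,j)\in S(B)$. The cells $(a,b)$ with $1\le a-Ki\le\eta K/8$ and $1\le b-Kj\le\eta K/8$ lie in $B^K$, because $(i+1,j+1)\in B$. Each of them satisfies $\Delta(a-1,b)\ge\eta/4$. By \eqref{eq:Nstar} and \eqref{eq:K}, their contribution to the sum in \eqref{eq:small} exceeds $2/K$, which is impossible.

It follows that $\overline{N'}=M+Z(\delta)$, where $\delta(i,j)=\eps-\Delta(Ki,Kj)$ satisfies $\|\delta\|_\infty\le\eta$. Moreover $N'$ is a $K$-refinement of $\overline{N'}$. The number of permutations of length $k_n$ in $\Sym(T'_n)$ is at most $P_{T'_n}(\ee^{\beta_\delta/n})\,\ee^{-\beta_\delta k_n/n}$. By \eqref{eq:LD}, Lemma~\ref{lem:refine} and \eqref{eq:H}, the left-hand side of \eqref{eq:upper} is therefore at most
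\[ \Lambda(N',\beta_\delta)+(\beta-\beta_\delta)\rho\ \le\ H(\delta)\ \le\ \Lambda(M,\beta). \]
This proves \eqref{eq:upper}. Together with \eqref{eq:pm} and \eqref{eq:lower}, it gives the theorem for any positive constant $c_0<\min_\pm\Lambda(M^\pm,\beta)-\Lambda(M,\beta)$.
\end{proof}

\part{Infinite Coxeter groups}

\section{Coexisting phases in right-angled groups}

\subsection{Parametrization of a lower interval}
Let $V$ be a finite set and $A$ a collection of nonempty subsets of $V$. Consider the right-angled Coxeter group with generating set $V\sqcup A$ in which two generators commute unless they form a pair $v\in V$, $a\in A$ with $v\in a$. Let
\[ w=\Big(\prod_{a\in A}a\Big)\Big(\prod_{v\in V}v\Big)\Big(\prod_{a\in A}a\Big). \]
For $U\subset V$, let $\nu(U)$ be the number of $a\in A$ with $a\subset U$.

\begin{lem}\label{lem:RA}
The elements $x\le w$ for which $U$ is the set of generators in $V$ that do not occur in $x$ have length generating polynomial $q^{|V|-|U|}(1+q)^{2|A|-\nu(U)}$.
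\end{lem}

\begin{proof}
We use Tits' word property \cite[Theorem 3.3.1]{BB}. In a right-angled group, it says that a word is reduced if and only if any two occurrences of a letter are separated by a letter not commuting with it, and that two reduced words represent the same element if and only if they differ by commutations. In particular the word defining $w$ is reduced, and the elements of $[e,w]$ are those represented by its reduced subwords.

Consider the reduced subwords whose middle part consists of the letters of $V\setminus U$. A letter $a\subset U$ commutes with all the other letters. It occurs at most once and its position is irrelevant, so it contributes a factor $1+q$. Any other letter $a\in A$ fails to commute with some letter of the middle part. It may then occur on the left, on the right, on both sides or on neither, and commutations preserve this information. It contributes a factor $(1+q)^2$.
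\end{proof}

Thus, for a uniform element $x$ of $[e,w]$, the set $U$ has probability proportional to $2^{-\nu(U)}$. Given $U$, the length $\ell(x)$ is $|V|-|U|$ plus a binomial variable with parameters $2|A|-\nu(U)$ and $1/2$.

\subsection{A sparse graph with several phases}

\begin{proof}[Proof of Theorem~\ref{thm:RA}]
Let $n$ be a large integer. We take $V=V_1\sqcup\dots\sqcup V_m$, where $V_s$ consists of $p_s=\lfloor sn/m\rfloor$ \emph{marked} elements and $p'_s=\lceil n-p_s\log_2(3/2)\rceil$ unmarked ones. Then
\[ \frac{|V_s|}{n}\longrightarrow\theta_s:=1+\frac sm\log_2\frac43<2. \]
The collection $A$ consists of the singletons of the marked elements, together with the edges of a graph on $V$ having no edge inside any $V_s$. Give each $U\subset V$ the weight $2^{-\nu(U)}$. The total weight of the subsets of $V_s$ is
\[ 2^{p'_s}(3/2)^{p_s}\in[2^n,2^{n+1}). \]

Call $U$ \emph{mixed} if it meets at least two of the sets $V_s$. We claim that the graph can be chosen with $O(n^{3/2})$ edges, in such a way that the mixed sets have total weight $o(2^n)$. Include each allowed edge independently with probability $n^{-1/2}$. Fix $\alpha>0$ so small that, for large $n$, there are at most $2^{n/2}$ subsets of $V$ of size at most $m\alpha n$. Any larger set $U$ has $|U\cap V_s|>\alpha n$ for some $s$. In the expected weight of $U$, each element of $U\setminus V_s$ then contributes, through its possible edges to $U\cap V_s$, a factor at most
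\[ \big(1-\tfrac12n^{-1/2}\big)^{\alpha n}\le\ee^{-\alpha\sqrt n/2}. \]
So the expected total weight of the mixed sets is at most
\[ 2^{n/2}+m\,2^{n+1}\Big(\big(1+\ee^{-\alpha\sqrt n/2}\big)^{2mn}-1\Big)=o(2^n). \]
The expected number of edges is $O(n^{3/2})$, and the claim follows from Markov's inequality.

Fix such a graph, and let $x$ be uniform in $[e,w]$. For each $s$, the event $U\subset V_s$ has probability at least $\frac1{2m}-o(1)$. Conditionally on this event, the elements of $V_s$ belong to $U$ independently, with probability $1/3$ if marked and $1/2$ otherwise, and $\nu(U)$ is the number of marked elements of $U$. By Lemma~\ref{lem:RA}, the conditional mean of $\ell(x)$ is
\[ |V|+|A|-\mathbb E\big[\,|U|+\tfrac12\nu(U)\ \big|\ U\subset V_s\big]=|V|+|A|-\tfrac12|V_s|, \]
and its conditional variance is $O(n^{3/2})$. By Chebyshev's inequality, some index $i$ within $O(n^{3/4})$ of this mean satisfies $b_i(w)\ge c\,n^{-3/4}\,\#[e,w]$, where $c>0$ does not depend on $n$.

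As the $\theta_s$ are distinct, the $m$ indices obtained in this way are at mutual distances of order $n$. Between any two consecutive ones, there is therefore an index $j$ with $b_j(w)=O(n^{-1})\,\#[e,w]$. Taking $n$ large proves the theorem.
\end{proof}

\section{A spherical Schubert variety of type $A_4$}

For a partition $\mu=(\mu_1\ge\dots\ge\mu_5\ge0)$, let $m_1,m_2,\dots$ be the multiplicities of its distinct entries, zero included. Set
\[ \pi_\mu(q)=\frac{[5]!}{\prod_i[m_i]!},\qquad O_\mu(q)=q^{4\mu_1+2\mu_2-2\mu_4-4\mu_5}\,\pi_\mu(q^{-1}). \]
Adding $9$ to each coordinate turns $\lambda$ into the partition $(42,1,1,1,0)$ of $45$. The dominant lattice formula \cite[Theorem 1.4]{BGH} states in this case that $\sum_kb_k^\lambda q^k$ is the sum of $O_\mu(q)$ over the partitions $\mu$ of $45$ with at most five parts that are dominated by $(42,1,1,1,0)$. These are exactly the ones with $\mu_4\ge1$.

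\begin{proof}[Proof of Theorem~\ref{thm:Gr}]
When $q$ is a prime power, $O_\mu(q)$ is the number of submodules of $\mathbb F_q[[t]]^5$ with quotient of type $\mu$ \cite[Chapter V, Section 2]{Mac}. Counting all submodules of colength $45$ by their Hermite normal form gives
\[ F(q):=\sum_{|\mu|=45}O_\mu(q)=\sum_{\substack{a_0,\dots,a_4\ge0\\ a_0+\dots+a_4=45}}q^{a_1+2a_2+3a_3+4a_4}=\prod_{i=1}^4\frac{1-q^{45+i}}{1-q^i}. \]
Therefore $\sum_kb^\lambda_kq^k=F(q)-R(q)$, where $R$ is the sum of $O_\mu$ over the partitions of $45$ with at most three parts. We write $F_k$ and $R_k$ for the coefficients of these polynomials.

Let $p(q)=\sum_kp_kq^k=1/\big((1-q)(1-q^2)(1-q^3)\big)$. Modulo $q^{93}$,
\[ (1-q)F(q)\equiv\frac{1-q^{46}(1+q+q^2+q^3)}{(1-q^2)(1-q^3)(1-q^4)}=(1+q^3)\,p(q^2)-q^{46}\,p(q). \]
Hence $F_{89}-F_{88}=p_{43}-p_{43}=0$. Likewise $F_{90}-F_{89}=p_{45}-p_{44}=8$, this being the number of partitions of $45$ into parts $2$ and $3$.

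If $|\mu|=45$ and $\mu_4=\mu_5=0$, then $O_\mu$ has degree $90+2(\mu_1-\mu_3)$, and $\pi_\mu$ has degree at most $9$. So only the partitions with $\mu_1-\mu_3\le4$ contribute to $R_k$ for $k\le90$. There are five of them, and their contributions are as follows.
\[
\begin{array}{c|c|l|ccc}
(\mu_1,\mu_2,\mu_3)&\deg O_\mu&\text{coefficients of }\pi_\mu&q^{88}&q^{89}&q^{90}\\ \hline
(15,15,15)&90&1,1,2,2,2,1,1&2&1&1\\
(16,15,14)&94&1,3,6,9,11,11,9,6,3,1&9&11&11\\
(17,14,14)&96&1,2,4,5,6,5,4,2,1&1&2&4\\
(16,16,13)&96&1,2,4,5,6,5,4,2,1&1&2&4\\
(17,15,13)&98&1,3,6,9,11,11,9,6,3,1&0&1&3
\end{array}
\]
Thus $(R_{88},R_{89},R_{90})=(13,17,23)$. We conclude that $b^\lambda_{89}-b^\lambda_{88}=0-4=-4$ and $b^\lambda_{90}-b^\lambda_{89}=8-6=2$.
\end{proof}

\end{document}
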